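\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cin}{\mathcal{C}^\infty}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
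\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Em}{\mathscr{E}}
\newcommand{\Dm}{\mathscr{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\ldr}[1]{\pounds_{#1}}

\title{Symplectic models of Poisson Lie $n$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines, for all $n\geq1$, which Poisson Lie $n$-algebroids are symplectic up to weak equivalence. A symplectic model exists if and only if the map from the coadjoint to the adjoint module is a quasi-isomorphism and two classes of the base $M$ vanish: a class in $H^{n+2}(M,\R)$ and, for odd $n$, a Witt class, which lies in real $K$-theory or a quotient of it when $M$ is compact. The first class can always be absorbed into a twist of the model, and examples show that neither condition can be dropped. The same two obstructions are shown to govern the strictification of $n$-shifted symplectic structures for all $n\geq2$. This extends the normal form of Pym and Safronov for $n=2$.
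\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic Lie $n$-algebroids are the same as Poisson manifolds for $n=1$ and Courant algebroids for $n=2$ \cite{Roytenberg02,Severa05}. Allowing the bracket to degenerate leads to Poisson Lie $n$-algebroids, the first examples of which are Lie bialgebroids.

A Poisson bracket of degree $-n$ on a Lie $n$-algebroid $(\M,Q)$ defines a map $\sharp$ from the coadjoint module to the adjoint module. Jotz Lean, Mehta and Papantonis proved that the bracket is compatible with $Q$ exactly when $\sharp$ is a morphism of DG modules, and that it is then symplectic exactly when $\sharp$ is an isomorphism \cite[Theorem 4.3.2, Corollary 4.3.3]{JMP}. For representations up to homotopy, however, the natural notion of invertibility is that of quasi-isomorphism. This suggests the following problem.

\begin{question*}
If $\sharp$ is only a quasi-isomorphism, is the Poisson Lie $n$-algebroid $\M$ weakly equivalent to a symplectic one?
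\end{question*}

The answer is positive locally and negative globally, and there are exactly two obstructions. Call a submersion $\cS\to\M$ from a symplectic Lie $n$-algebroid a \emph{symplectic model} if it is a weak equivalence and strictly preserves both $Q$ and the bracket. When $\sharp$ is a quasi-isomorphism, $\M$ has a \emph{\v{S}evera class} $c(\M)\in H^{n+2}(M,\R)$ and a \emph{Witt class} $w(\M)$, the latter being zero by definition for even $n$. The main result, Theorem \ref{main}, says that for every $n\geq1$
\[
\M\text{ has a symplectic model}\iff \sharp\text{ is a quasi-isomorphism},\quad w(\M)=0,\quad c(\M)=0.
\]
If the model may be twisted by a closed $(n+2)$-form, then the condition on $c(\M)$ disappears. So for even $n$, $\sharp$ is a quasi-isomorphism if and only if $\M$ has a twisted symplectic model. For compact $M$, the Witt class lies in $KO^{1}(M)$ if $n\equiv3$ and in $KO^{-1}(M)/\eta KO^0(M)$ if $n\equiv1$ modulo $4$. There are examples with $c\neq0=w$ for every $n$, and with $w\neq0=c$ for every odd $n$.

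The method also applies to shifted symplectic structures, whose closedness and non-degeneracy hold only up to homotopy. Theorem \ref{shifted} shows that for $n\geq2$ such a structure comes from a twisted symplectic Lie $n$-algebroid over the same base if and only if its Witt class vanishes. In particular, this is always so for even $n$.

\subsection*{Outline of the paper}

Section \ref{prelim} fixes signs and introduces weak equivalences and twists. Section \ref{linear} solves the linear problem, which concerns complexes of vector bundles and gives rise to the Witt class. Section \ref{double} defines the \v{S}evera class and builds a dual pair for every Poisson Lie $n$-algebroid. Section \ref{models} proves the two theorems, and Section \ref{examples} contains the examples.

\subsection*{Relation to other work}

The closest earlier result is due to Pym and Safronov \cite{PySa}, who classified $n$-shifted symplectic $L_\infty$-algebroids for $n\leq2$ and found twisted Courant algebroids for $n=2$. Theorem \ref{shifted} uses their homotopy transfer theorem and extends their normal form to all $n\geq 2$. Unlike \cite{PySa}, this paper treats only smooth manifolds, and does not describe the higher symmetries of the models. Shifted symplectic structures of arbitrary shift arise by differentiating higher Lie groupoids \cite{CaHo,Dorsch}.

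Non-degenerate shifted Poisson structures are known to be equivalent to shifted symplectic structures \cite{CPTVV,Pridham}. That equivalence is between structures up to coherent homotopy. It yields neither a strictly non-degenerate form nor a strict Poisson map, and it is not used below.

Several ingredients are borrowed. The class $c$ generalises \v{S}evera's class of an exact Courant algebroid, and its role is modelled on that of the first Pontryagin class in the theory of Courant extensions \cite{Bressler,SeveraLetters}. The dual pair is a graded version of the spray construction of Crainic and M\u{a}rcu\c{t} \cite{CrMa}, with the proof of Frejlich and M\u{a}rcu\c{t} \cite{FrMa}. The ideas of Section \ref{linear} belong to algebraic surgery and the theory of Witt groups \cite{Ranicki,Balmer,Walter}, and are close to the Giroux--Latour criterion for generating functions \cite{Latour}. The analogue of Proposition \ref{KO} for real $C^*$-algebras is part of \cite[Theorem B]{LNS}. Direct proofs of what is needed are included.

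\section{Preliminaries}\label{prelim}

This section collects conventions and a few elementary lemmas. Throughout, $n\geq1$ and base manifolds are connected. Complexes of vector bundles are bounded and of finite rank, and their differential $\partial$ lowers the index. Exactness and quasi-isomorphisms of such complexes are meant fibrewise.

\subsection{Forms and brackets}

An NQ-manifold is a Lie $m$-algebroid for some $m$. All homological vector fields are written $Q$, and a $Q$-morphism is a morphism intertwining them. The base of $\M$ is $M$, and the base map of $J$ is $J_0$.

Forms on $\M$ are functions on $T[1]\M$, with Koszul signs for the total degree. The \emph{degree} of a form means its internal degree. Contraction with the Euler vector field shows that closed forms of positive degree are exact. Put $i_Xdf=Xf$, $\ldr{X}=[i_X,d]$ and $\delta f=(-1)^{|f|}df$. Then $\ldr{X}\delta f=\delta Xf$ and
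\begin{equation}\label{signs}
\delta(hf)=h\,\delta f+(-1)^{|h||f|}f\,\delta h,\qquad
i_Yd(h\,\delta f)=Y(h)\,\delta f-(-1)^{|h||f|}Y(f)\,\delta h.
\end{equation}
Poisson brackets have degree $-n$, so $\{f,g\}=-(-1)^{(|f|-n)(|g|-n)}\{g,f\}$. Write $X_f=\{f,\cdot\}$. The bracket of a symplectic form $\omega$ is given by $i_{X_f}\omega=\delta f$. A \emph{Poisson Lie $n$-algebroid} is a Lie $n$-algebroid with a Poisson bracket such that $[Q,X_f]=X_{Qf}$ for all $f$. Define
\[
\sharp\colon\Omega^1(\M)\to\mx(\M),\qquad \sharp(h\,\delta f)=hX_f.
\]
This differs from the map of \cite{JMP} by the sign $(-1)^{|\alpha|}$ on $\alpha\in\Omega^1(\M)$. With this sign, compatibility says that $\sharp$ commutes with $\ldr{Q}$.

\subsection{Adjoint complexes and weak equivalences}

A DG $\M$-module $\Em$ is always locally free of finite rank. Its \emph{reduction} $\Em/\cin(\M)^{>0}\Em$ is a complex of vector bundles over $M$. The reduction of $\mx(\M)$ is the \emph{adjoint complex}
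\[
\T\M=(\dots\to A_2\to A_1\to TM),\qquad\text{where }\M\cong\textstyle\bigoplus_jA_j[j].
\]
The reduction of $\Omega^1(\M)$ is the \emph{coadjoint complex} $C(\M)$. It is indexed so that $\delta f\in C_{n-|f|}$, and $\partial\delta f=\delta Qf$. A morphism of DG modules is called a \emph{quasi-isomorphism} if its reduction is one. The next standard lemma (compare \cite{ArCr12}) relates this to cohomology.

\begin{lemma}\label{contract}
For a morphism $\phi$ of DG $\M$-modules, the following are equivalent:
\begin{enumerate}[(i)]
\item $\phi$ is a quasi-isomorphism;
\item $\phi$ is a homotopy equivalence;
\item $\phi$ induces an isomorphism in cohomology after tensoring with any DG $\M$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\Em,\mathcal D)$ be the mapping cone of $\phi$. If its reduction is exact, lift a contraction of the reduction to a module endomorphism $h$. Then $u=[\mathcal D,h]$ has degree $0$ and reduces to the identity, so it is unipotent. Hence $hu^{-1}$ contracts $\Em$, which gives (ii). Clearly (ii) implies (i) and (iii). If (iii) holds, then the identity is a coboundary in $\Em\otimes\Em^*$, which gives (ii).
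\end{proof}

\begin{definition}
A $Q$-morphism $J\colon\N\to\M$ is a \emph{weak equivalence} if $J_0$ is the projection of a vector bundle, possibly of rank zero, and $\T J\colon\T\N\to J_0^*\T\M$ is a quasi-isomorphism.
\end{definition}

The obstructions below persist if $J_0$ is merely a surjective map with a smooth section.

A \emph{form of degree $m$} on a complex $C$ is a family of pairings $b\colon C_i\otimes C_j\to\R$, for $i+j=m$, with $b(u,v)=-(-1)^{ij}b(v,u)$. Forms are a cochain complex under
\[
(\partial b)(u,v)=b(\partial u,v)+(-1)^ib(u,\partial v),\qquad u\in C_i.
\]
A $2$-form $\omega$ on $\M$ induces a form on $\T\M$, and a compatible bracket induces a closed form of degree $n$ on $C(\M)$:
\[
\overline\omega(Y,Y')=(-1)^{|Y|}i_Yi_{Y'}\omega|_M,\qquad b_\M(\delta f,\delta g)=\{f,g\}|_M.
\]
One has $\overline{\ldr{Q}\omega}=\pm\partial\overline\omega$, with a sign depending only on the degree of $\omega$.

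\begin{lemma}\label{jets}
Let $\cZ$ be an $\mathbb N$-manifold whose base is a vector bundle over $M$.
\begin{enumerate}[(i)]
\item Every form on the graded bundle $\T\cZ|_M$ that vanishes on $TM\otimes TM$ equals $\overline\gamma|_M$ for an exact $2$-form $\gamma$.
\item Let $\cV$ be a split $\mathbb N$-manifold over $M$. Every graded bundle map $\T\cZ|_M\to\T\cV$ that is the identity on $TM$ is the tangent map of a morphism $\cZ\to\cV$, defined near $M$ and equal to the identity on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Locally the form is induced by $\sum a_{ij}\,dy^i\,dz^j$, where $y^i,z^j$ are coordinates and the $y^i$ vanish on $M$. Glue the $1$-forms $\sum a_{ij}y^i\,dz^j$ with a partition of unity and apply $d$.

(ii) Define the base map by composing the given map on the fibres of $Z\to M$ with an exponential map of $M$. Then split $\cZ$ and extend the bundle maps of positive degree from $M$ to a neighbourhood.
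\end{proof}

\subsection{Exact NQ-manifolds}

For a graded vector bundle $W$, let $\Cone(W)_j=W_j\oplus W_{j-1}$ with $\partial(w,w')=(w',0)$. Chain maps $C\to\Cone(W)$ correspond to graded maps $a\colon C\to W$, via $u\mapsto(au,a\partial u)$. Every exact complex $K$ is of the form $\Cone(W)$. So chain maps out of $K$ lift along surjective chain maps, and extensions with quotient $K$ split.

Similarly, $Q$-morphisms $\N\to T[1]\cW$ correspond to morphisms $\N\to\cW$ of graded manifolds, and $\T(T[1]\cW)=\Cone(\T\cW)$. An NQ-manifold is \emph{exact} if its adjoint complex is exact. The following is a global case of Vaintrob's normal form \cite{Vaintrob96}.

\begin{lemma}\label{exact}
An exact NQ-manifold $\N$ over $N$ is isomorphic to $T[1]\cV$ for a split $\mathbb N$-manifold $\cV$ over $N$. The map $\Omega(N)\to\cin(\N)$, $f_0\,df_1\cdots df_p\mapsto f_0\,Qf_1\cdots Qf_p$, induces an isomorphism in cohomology, and $(\Omega^1(\N),\ldr{Q})$ is acyclic.
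\end{lemma}
\begin{proof}
Split $\N$ and choose projections of $A_j$ onto $V_j=\ker\partial\subseteq A_j$. They define a morphism $\N\to\cV=\bigoplus_{j\geq1}V_j[j]$, hence a $Q$-morphism $\N\to T[1]\cV$. Its tangent map is a map of exact complexes that is bijective on cycles. So the tangent map is invertible, and therefore so is the morphism. The remaining claims follow from the Poincar\'e lemma for $\cV\to N$ and from Lemma \ref{contract}.
\end{proof}

\subsection{Twisted symplectic Lie $n$-algebroids}

For a closed $(n+2)$-form $H$ on the base of an NQ-manifold, put $H_j=i_Q^jH/j!$. This is an $(n+2-j)$-form of degree $j$, and $H_{n+2}$ is the image of $H$ under the map of Lemma \ref{exact}. Cartan's formulas give
\begin{equation}\label{conj}
(d+\ldr{Q})\circ e^{i_Q}=e^{i_Q}\circ d,\qquad\text{hence}\qquad\ldr{Q}H_j=-dH_{j+1}.
\end{equation}

\begin{definition}
An \emph{$H$-twisted symplectic Lie $n$-algebroid} is a Lie $n$-algebroid $\cS$ with a symplectic form $\varpi$ of degree $n$ and a closed form $H\in\Omega^{n+2}(S)$ such that $\ldr{Q}(\varpi+H_n)=0$.
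\end{definition}

For $H=0$ this is a symplectic Lie $n$-algebroid. For $n=1,2$ it is the structure underlying twisted Poisson manifolds \cite{SeWe} and twisted Courant algebroids \cite{HaSt,PySa}. The coefficients of $H_n$ and $\ldr{Q}H_n$ vanish on $S$. Hence $\overline\varpi$ is closed, and $[Q,X_f]=X_{Qf}$ holds in $\T\cS$.

\section{Poincar\'e complexes and the Witt class}\label{linear}

This section decides when a form that is non-degenerate up to homotopy can be made non-degenerate.

\subsection{Poincar\'e complexes}

Let $C^\vee_j=(C_{n-j})^*$, with the differential for which the pairing $C^\vee\otimes C\to\R$ is closed. A closed form $b$ of degree $n$ defines a chain map $b^\flat\colon C\to C^\vee$, $u\mapsto b(u,\cdot)$.

\begin{definition}
A \emph{Poincar\'e complex} $(C,b)$ is a complex in degrees $0,\dots,n$ with a closed form of degree $n$ such that $b^\flat$ is a quasi-isomorphism. It is \emph{strict} if $b^\flat$ is an isomorphism. An \emph{equivalence} $f\colon(C,b)\to(C',b')$ is a quasi-isomorphism such that $f^*b'-b$ is exact.
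\end{definition}

For a Poisson Lie $n$-algebroid, $(C(\M),b_\M)$ is a Poincar\'e complex if and only if $\sharp$ is a quasi-isomorphism. For any $D$ in degrees $0,\dots,n$, the complex $D\oplus D^\vee$ is strict for the \emph{hyperbolic form} $\phi(u')-(-1)^{ij}\phi'(u)$ on $(u,\phi)$, $(u',\phi')$ of degrees $i$, $j$.

For $0\leq l\leq n$, let
\[
a_l\colon C\to D^l=\Cone(C_0\oplus\dots\oplus C_{l-1})
\]
be the chain map induced by the projection. It is injective in degrees below $l$, and its kernel in degree $l$ consists of the cycles. In particular, $(f,a_n)$ is fibrewise injective for every quasi-isomorphism $f$ out of $C$.

\subsection{The Witt class}

Let $n=2k+1$ and $\varepsilon=(-1)^{k+1}$. For a vector bundle $F$ over $M$, give $F\oplus F^*$ the pairing $\langle(x,\phi),(y,\psi)\rangle=\phi(y)-\varepsilon\psi(x)$. A \emph{formation} is a pair $(F,L)$ with $L\subseteq F\oplus F^*$ a Lagrangian subbundle. An $\varepsilon$-symmetric bilinear form $B$ on $F$ acts by the \emph{gauge transformation}
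\[
L^B=\{(x,\phi+B(x,\cdot))\mid(x,\phi)\in L\}.
\]
Call $(F,L)$ \emph{null} if $(L\oplus V)^B\cap(F\oplus V)=0$ for some vector bundle $V$ and some $\varepsilon$-symmetric $B$ on $F\oplus V$. Direct sums of null formations are null. Both $(V,V^*)$ and $(V,V)$ are null, the latter because $V\oplus V^*$ has a non-degenerate $\varepsilon$-symmetric form.

Let $\Witt_n(M)$ be the monoid of formations modulo isomorphisms, gauge transformations and addition of null formations. This is Ranicki's Witt group of formations \cite{Ranicki} for the ring $C^\infty(M)$.

\begin{lemma}\label{null}
A formation has class zero if and only if it is null.
\end{lemma}
\begin{proof}
Suppose that $(F,L)\oplus(F',L')$ and $(F',L')$ are null. It must be shown that $(F,L)$ is null. After adding formations $(V,V)$ to both summands and applying a gauge transformation to $L'$, assume that
\[
L'=\{(a\psi,\psi)\mid\psi\in F'^*\}\qquad\text{and}\qquad(L\oplus L')^B\cap(F\oplus F')=0.
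\]
Put $V=F'\oplus F'^*$ and define an $\varepsilon$-symmetric form on $F\oplus V$ by
\[
B'\big((x,y,\psi),(x',y',\psi')\big)=B\big((x,y),(x',y')\big)+\psi(y')+\varepsilon\psi'(y)-\psi(a\psi').
\]
Let $(x,\phi)\in L$ and $(y,\psi)\in V$ satisfy $\phi+B'((x,y,\psi),\cdot)=0$. Evaluating on $\psi'$ gives $y=a\psi$. Evaluating on $(x',y')$ then gives $(x,y)\in(L\oplus L')^B$. So $x=y=0$, and hence $\psi=0$.
\end{proof}

For a Poincar\'e complex $(C,b)$, put
\[
F=C_k,\qquad L=\{(\partial u,\ b(u,\cdot)+\phi\circ\partial)\mid u\in C_{k+1},\ \phi\in C_{k-1}^*\}.
\]
Since $b$ is closed, $b(u,\partial u')=\varepsilon b(u',\partial u)$, so $L$ is isotropic. At each point, $L$ projects onto $\partial C_{k+1}$. Moreover $L\cap F^*$ is the annihilator of $\partial C_{k+1}$, because $b^\flat$ is surjective on homology. So $L$ has the same rank as $F$ everywhere, and $(F,L)$ is a formation. From $L=L^\perp$ it follows that
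\begin{equation}\label{LF}
L\cap F=\{x\in C_k\mid\partial x=0,\ b^\flat x=0\}.
\end{equation}
A form $h$ of degree $n-1$ restricts to an $\varepsilon$-symmetric form $B$ on $C_k$, and replacing $b$ by $b+\partial h$ replaces $L$ by $L^B$.

\begin{definition}
For odd $n$, the \emph{Witt class} $w(C,b)$ is the class of $(F,L)$ in $\Witt_n(M)$. For even $n$, put $w(C,b)=0$. If $\M$ is a Poisson Lie $n$-algebroid with $\sharp$ a quasi-isomorphism, put $w(\M)=w(C(\M),b_\M)$.
\end{definition}

\begin{lemma}\label{winv}
The Witt class is additive and invariant under equivalences. It vanishes if $C$ is strict, or if $C$ is the direct sum of two isotropic subcomplexes.
\end{lemma}
\begin{proof}
Additivity is clear. An exact complex with the zero form has a formation of type $(V,V)\oplus(V',V'^*)$, which is null. Given an equivalence $f\colon C\to C'$, the injective quasi-isomorphism $(f,a_n)$ gives $C'\oplus D^n\cong C\oplus K$ with $K$ exact. The forms $b'\oplus0$ and $b\oplus0$ are cohomologous, since their restrictions to $C$ are. So their formations are gauge equivalent, and $w(C,b)=w(C',b')$.

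If $C$ is strict, then $L\cap F=0$ by \eqref{LF}. If $C=X\oplus X'$ with isotropic summands, then $\mathrm{id}\oplus b^\flat$ is an equivalence to the hyperbolic complex $X\oplus X^\vee$.
\end{proof}

\subsection{Strictification}

\begin{proposition}\label{strict}
Let $(C,b)$ be a Poincar\'e complex with $w(C,b)=0$.
\begin{enumerate}[(i)]
\item There is an equivalence $f$ from $(C,b)$ to a strict Poincar\'e complex $(C',b')$. For $n\geq2$, it can be chosen to be an isomorphism in degree $0$.
\item There are an exact complex $K$ and a strict Poincar\'e complex $(C\oplus K,\hat b)$ with $\hat b|_C=b$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $k=\lfloor n/2\rfloor$. If $n$ is odd, the formation is null by Lemma \ref{null}. After adding a complex $V\to V$ in degrees $k+1,k$ to $C$ and an exact form to $b$, assume that $L\cap F=0$. This does not change $C_0$ if $n\geq3$.

Let $\tilde C=C\oplus(D^k)^\vee$. Let $\tilde b$ be the sum of $b$ and the pull-back of the hyperbolic form along $a_k\oplus\mathrm{id}$. Since $(D^k)^\vee$ is exact, the inclusion $C\to\tilde C$ is an equivalence. For $j<n/2$ one has $\tilde C_j=C_j$, and the kernel of $\tilde b^\flat$ in this degree is $\ker a_k\cap\ker b^\flat$. It vanishes for $j<k$ because $a_k$ is injective, and for $j=k<n/2$ by \eqref{LF}. By transposition, $\tilde b^\flat$ is surjective in degrees $j>n/2$.

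So at each point the kernel $R$ of $\tilde b^\flat$ lives in degrees $\geq n/2$, and its cokernel $R'$ in degrees $\leq n/2$. As $\tilde b^\flat$ is a quasi-isomorphism, $H_j(R)\cong H_{j+2}(R')$ for all $j$. Hence $R$ is exact. The rank of $R_j$ is constant for $j\neq n/2$, and therefore for all $j$. Take $C'=\tilde C/R$.

(ii) Write $b-f^*b'=\partial h$. As $a_n$ is injective in degrees below $n$, there is a pairing $h'$ of degree $n-1$ between $C$ and $D^n$ with $2h'(u,a_nv)=h(u,v)$. The closed pairing $\partial h'$ defines a chain map $a'\colon C\to(D^n)^\vee$, and $(a_n,a')$ pulls the hyperbolic form back to $\partial h$. Thus
\[
(f,a_n,a')\colon C\to C'\oplus D^n\oplus(D^n)^\vee
\]
is an isometric, injective quasi-isomorphism into a strict complex. Its cokernel is exact, so it splits.
\end{proof}

\subsection{The case of a compact base}

Let $M$ be compact and $n$ odd. Adding some $(V,V)$ to a formation makes $F$ trivial, of rank $r$ say. Then $L$ is a map from $M$ to the Lagrangian Grassmannian, which is $U(r)/O(r)$ for $\varepsilon=1$ and $O(r)$ for $\varepsilon=-1$. Its stable homotopy class is the additive \emph{Maslov class} $\mu(F,L)$, lying in $KO^1(M)$ and $KO^{-1}(M)$ respectively.

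For $\varepsilon=1$, a metric on $E$ rotates $E^*$ into $E$, so $\mu(E,E^*)=0$. For $\varepsilon=-1$, $\mu(E,E^*)$ is the class $\eta[E]$ of the automorphism $-\mathrm{id}_E$, where $\eta$ generates $KO^{-1}(\mathrm{pt})=\mathbb Z/2$.

\begin{proposition}\label{KO}
For compact $M$, the Maslov class induces isomorphisms
\[
\Witt_n(M)\cong KO^1(M)\quad(n\equiv3\bmod4),\qquad
\Witt_n(M)\cong KO^{-1}(M)/\eta KO^0(M)\quad(n\equiv1\bmod4).
\]
\end{proposition}
\begin{proof}
Gauge transformations are homotopic to the identity, and a Lagrangian transverse to $E$ is homotopic to $E^*$. So the maps are well defined, and they are clearly onto.

Every formation $(F,L)$ comes from a Poincar\'e complex, namely $L\to F$ in degrees $k+1,k$ with $b((x,\phi),y)=\phi(y)$. The sum $(C,b)\oplus(C,-b)$ splits into the diagonal and the antidiagonal, which are isotropic. By Lemmas \ref{winv} and \ref{null}, every $L$ therefore has an inverse $\bar L$ with $L\oplus\bar L$ null. By compactness, $L'\oplus\bar L$ is still null for $L'$ close to $L$. So homotopic formations have the same Witt class.

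If $\mu(F,L)=\mu(E,E^*)$, then the two formations become homotopic after adding formations $(V,V)$. Hence $(F,L)$ has class zero.
\end{proof}

\section{The double and symplectic realisations}\label{double}

This section attaches two symplectic objects, of degrees $n+1$ and $n$, to a Poisson Lie $n$-algebroid $\M$. Local coordinates on $\M$, of all degrees, are written $x^i$.

\subsection{The double and the \v{S}evera class}

Let $\cP=\cP(\M)=T^*[n+1]\M$. This is an $[n+1]$-manifold over $M$ with Liouville form $\lambda=\sum p_i\,\delta x^i$. The vector field $Q$ and the bracket define the functions
\[
\ell=\sum(-1)^{|x^i|}p_i\,Qx^i,\qquad\Pi=-\tfrac12\sum(-1)^{|x^j|}p_jp_i\{x^i,x^j\}.
\]
Define $Q$ on $\cP$ by $i_Qd\lambda=d(\ell+\Pi)$. As is well known, $Q^2=0$, the Jacobi identity and compatibility on $\M$ together say that this vector field is homological; see \cite{Mehta11}. The NQ-manifold $\cP$ is the \emph{double} of $\M$. By \eqref{signs} and homogeneity in the $p_i$,
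\begin{equation}\label{QP}
Q_\cP f=Qf-\sum p_i\{x^i,f\}\quad\text{for }f\in\cin(\M),\qquad i_Q\lambda=\ell+2\Pi,\qquad\ldr{Q}\lambda=-d\Pi.
\end{equation}
In particular $Q\Pi=0$. The zero section $\M\to\cP$ is a $Q$-morphism, and up to signs $\T\cP$ is the mapping cone of $\sharp\colon C(\M)\to\T\M$. So $\cP$ is exact if and only if $\sharp$ is a quasi-isomorphism.

\begin{definition}
If $\sharp$ is a quasi-isomorphism, the \emph{\v{S}evera class} $c(\M)\in H^{n+2}(M,\R)$ is the class that corresponds to $[-\Pi]$ under Lemma \ref{exact}.
\end{definition}

\begin{lemma}\label{beta}
Let $\sharp$ be a quasi-isomorphism and let $H\in\Omega^{n+2}(M)$ be closed. Then $[H]=c(\M)$ if and only if $\cP$ has a closed $2$-form $\beta$ of degree $n$ with $\ldr{Q}(\beta+H_n)=d\lambda$.

If $\M$ is symplectic with form $\omega$, then the pull-back of $\omega$ to $\cP$ satisfies $\ldr{Q}\omega=d\lambda$. In particular $c(\M)=0$.
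\end{lemma}
\begin{proof}
Suppose that $\Pi+H_{n+2}=Qg$. By \eqref{conj} and \eqref{QP}, the $1$-form $\lambda+H_{n+1}-dg$ is $\ldr{Q}$-closed. By Lemma \ref{exact} it equals $-\ldr{Q}\kappa$ for some $\kappa$, and $\beta=d\kappa$ is a solution.

Conversely, write $\beta=d\kappa$. Then $\lambda+H_{n+1}+\ldr{Q}\kappa$ is closed, so it equals some $dg$. Applying $\ldr{Q}$ gives $d(\Pi+H_{n+2}-Qg)=0$, and hence $\Pi+H_{n+2}=Qg$.

In the symplectic case, \eqref{QP} gives $i_{Q_\cP}\omega=i_Q\omega-\lambda$, and $i_Q\omega$ is closed.
\end{proof}

Let $J\colon\N\to\M$ be a morphism of Poisson Lie $n$-algebroids, and put $\cR=\N\times_\M\cP(\M)$. Let $r\colon\cR\to\cP(\M)$ be the projection and $r'\colon\cR\to\cP(\N)$ the transpose of the tangent map of $J$.

\begin{lemma}\label{pullback}
There is a homological vector field on $\cR$ for which $r$ and $r'$ are $Q$-morphisms. One has $r^*\lambda=r'^*\lambda$, $r^*\Pi=r'^*\Pi$ and
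\[
Q_\cR u=Qu-\sum p_i\{J^*x^i,u\}\qquad\text{for }u\in\cin(\N).
\]
If $J$ is a weak equivalence, then $\sharp$ is a quasi-isomorphism for $\N$ if and only if it is one for $\M$. In that case $c(\N)=J_0^*c(\M)$ and $w(\N)=J_0^*w(\M)$.
\end{lemma}
\begin{proof}
The map $(r',r)$ embeds $\cR$ as the conormal bundle of the graph of $J$. So the Liouville forms agree on $\cR$, and $\cR$ is Lagrangian for the difference of the symplectic forms. The functions $\ell$ agree on $\cR$ because $J$ preserves $Q$, and the functions $\Pi$ agree because $J$ is Poisson. Thus the Hamiltonian of $Q$ on the product vanishes on $\cR$, and $Q$ is tangent to $\cR$. The formula follows from \eqref{QP}.

Let $J$ be a weak equivalence. Then $J^*\colon J_0^*C(\M)\to C(\N)$ is an isometric quasi-isomorphism, which gives the claims on $\sharp$ and $w$. The complex $\T\cR$ is an extension of a shift of $J_0^*C(\M)$ by $\T\N$, so $\T r$ is a quasi-isomorphism. Hence $\cR$ is exact if $\cP(\M)$ is. The claim on $c$ now follows from $r^*\Pi=r'^*\Pi$ and the naturality of the map in Lemma \ref{exact}.
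\end{proof}

\subsection{A dual pair}

\begin{proposition}\label{pair}
Let $\M$ be a Poisson Lie $n$-algebroid. There is a neighbourhood $\G$ of the zero section $e$ of $s\colon T^*[n]\M\to\M$, with the structure of a symplectic Lie $n$-algebroid and a submersion $t\colon\G\to\M$, such that:
\begin{enumerate}[(i)]
\item $s$ and $t$ are $Q$-morphisms, and $s\circ e=t\circ e=\mathrm{id}$;
\item $s$ is Poisson and $t$ is anti-Poisson;
\item the vector fields $X_{t^*f}$ span the $s$-vertical vector fields.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The symplectic form.} Let $\vartheta=\sum q_i\,\delta x^i$ be the Liouville form of $T^*[n]\M$ and $I$ the ideal of $e$. Functions on $\M$ are identified with their pull-backs by $s$. Choose a vector field $V$ of degree $0$ with
\[
Vf=\sum q_i\{x^i,f\}\quad\text{for }f\in\cin(\M),\qquad V(I)\subseteq I^2.
\]
Locally one can take $Vq_i=0$, and such choices glue by a partition of unity. In each degree, the functions are the sections of a vector bundle of finite rank, on which $V$ acts as a derivation. So $V$ has a flow $\varphi_\tau$ wherever its base vector field has one. It fixes $e$, so it is defined near $e$ for $0\leq\tau\leq1$. Put
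\[
\omega_\tau=\int_0^\tau\varphi_u^*\,d\vartheta\,du,\qquad\omega=-\omega_1,\qquad t=s\circ\varphi_1.
\]
One has $\varphi_\tau^*x^i\equiv x^i$ modulo $I$ and $\varphi_\tau^*q_i\equiv q_i$ modulo $I^2$. So along $e$, the form $\omega_1$ differs from $d\vartheta$ only by terms in $dq_i\,dq_j$. Hence $\omega$ is symplectic on a fibrewise star-shaped neighbourhood $\G$, and $e$ is Lagrangian.

\emph{The two maps.} Let $\Dm_s$ be the module of pairs $(Y,\sum a_i\,\delta s^*x^i)$, with $Y$ a vector field, such that $Y(s^*f)=\sum a_i\,s^*\{x^i,f\}$ for all $f$. Define $\Dm_t$ in the same way. The operator
\[
\Delta(Y,\alpha)=([V,Y],\ \ldr{V}\alpha-i_Yd\vartheta)
\]
is a derivation over $V$. The module $\Dm_s$ is generated by the pairs $(Y,\delta g)$ with $Y$ $s$-related to $X_g$, where $g=0$ is allowed. For such a pair, \eqref{signs}, skew-symmetry and the Jacobi identity give
\begin{align*}
\ldr{V}\delta g-i_Yd\vartheta&=\sum\big(q_i\,\delta\{x^i,g\}-Y(q_i)\,\delta x^i\big),\\
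[V,Y]f&=\sum\big(q_i\{\{x^i,g\},f\}-Y(q_i)\{x^i,f\}\big).
\end{align*}
So $\Delta$ preserves $\Dm_s$, which is a subbundle in each degree. Its flow
\[
(Y,\alpha)\mapsto(\varphi_\tau^*Y,\ \varphi_\tau^*\alpha-i_{\varphi_\tau^*Y}\omega_\tau)
\]
therefore preserves $\Dm_s$ too. At $\tau=1$ this says that
\[
(Y,\alpha)\in\Dm_t\iff(Y,\alpha+i_Y\omega)\in\Dm_s.
\]
In particular, $(Y,i_Y\omega)\in\Dm_s$ for every $t$-vertical $Y$. By non-degeneracy and a count of graded ranks, $Y\mapsto i_Y\omega$ is an isomorphism from the $t$-vertical fields to the span of the $\delta s^*x^i$. So $X_{s^*f}$ is $t$-vertical and $s$-related to $X_f$. In the same way, the $X_{t^*f}$ span the $s$-vertical fields and are $t$-related to $-X_f$. This proves (ii) and (iii).

\emph{The homological vector field.} Choose a vector field $Q'$ of degree $1$ that is $t$-related to $Q$. By compatibility, $Y=[Q',X_{t^*f}]-X_{t^*Qf}$ is $t$-vertical. Applying $\ldr{Q'}$ to $i_{X_{t^*f}}\omega=\delta t^*f$ gives $i_{X_{t^*f}}\ldr{Q'}\omega=\pm i_Y\omega$, and this $1$-form vanishes on all $X_{t^*g}$. So $i_{Q'}\omega$ is closed along the fibres of $s$. By the fibrewise Poincar\'e lemma, there is a function $\theta\in I$ of degree $n+1$ such that $i_{Q'}\omega-\delta\theta$ vanishes on $s$-vertical fields. Then $Q'-X_\theta$ is $t$-vertical, so $X_\theta$ is $t$-related to $Q$.

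By the Jacobi identity, $\{\theta,\theta\}$ and $\{\theta,s^*g\}$ commute with all $t^*f$. So they are pull-backs by $s$, determined by their restrictions to $e$. Since $e$ is Lagrangian, $\{I,I\}\subseteq I$. As $\theta$ and $s^*g-t^*g$ lie in $I$, the restrictions are $0$ and $Qg$. Thus $X_\theta$ is homological and satisfies (i).
\end{proof}

\section{Symplectic models}\label{models}

This section proves the two main results.

\subsection{Models of Poisson Lie $n$-algebroids}

\begin{definition}
Let $\M$ be a Lie $n$-algebroid with a Poisson bracket. A \emph{twisted symplectic realisation} of $\M$ is a surjective submersion $J\colon\cS\to\M$ from an $H$-twisted symplectic Lie $n$-algebroid, such that $J$ is a $Q$-morphism and a Poisson map, and $i_{X_{J^*f}}H=0$ for all $f$. It is a \emph{twisted symplectic model} if $J$ is also a weak equivalence. The word ``twisted'' is dropped when $H=0$.
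\end{definition}

\begin{theorem}\label{main}
Let $n\geq1$ and let $\M$ be a Lie $n$-algebroid with a Poisson bracket of degree $-n$.
\begin{enumerate}[(i)]
\item The map $\sharp$ is a morphism of DG modules if and only if $\M$ has a symplectic realisation.
\end{enumerate}
Suppose that this is the case.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\M$ has a twisted symplectic model if and only if $\sharp$ is a quasi-isomorphism and $w(\M)=0$. The twist can then be chosen in the class $J_0^*c(\M)$.
\item $\M$ has a symplectic model if and only if $\sharp$ is a quasi-isomorphism, $w(\M)=0$ and $c(\M)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 4.3.2]{JMP}, $\sharp$ is a morphism if and only if the bracket is compatible with $Q$. Compatibility descends along a symplectic realisation because $J^*$ is injective. Conversely, the map $s$ of Proposition \ref{pair} is a symplectic realisation. This proves (i).

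If $J\colon\cS\to\M$ is a twisted model, then $\delta f\mapsto X_{J^*f}$ is an isometric quasi-isomorphism from $J_0^*C(\M)$ to the strict complex $(\T\cS,\overline\varpi)$. So $\sharp$ is a quasi-isomorphism, and $J_0^*w(\M)=0$ by Lemma \ref{winv}. If the model is untwisted, then also $J_0^*c(\M)=0$ by Lemmas \ref{beta} and \ref{pullback}. Restricting to the zero section of $J_0$ proves necessity in (ii) and (iii).

Now let $\sharp$ be a quasi-isomorphism and $w(\M)=0$. Choose any closed form $H$ representing $c(\M)$, and choose $\beta$ as in Lemma \ref{beta}. It suffices to construct a model whose twist is a pull-back of $H$ in the class $J_0^*c(\M)$.

\smallskip
\emph{Step 1: a model with a degenerate form.} Apply Lemma \ref{pullback} to $s\colon\G\to\M$. This gives an NQ-manifold $\cU=\G\times_\M\cP$ with a submersive $Q$-morphism $r\colon\cU\to\cP$. Let $\pr\colon\cU\to\G$ be the other projection, and put
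\[
\omega_\cU=r^*\beta-\pr^*\omega,\qquad J=t\circ\pr.
\]
The last part of Lemma \ref{beta}, applied to $\G$, gives $\ldr{Q}\pr^*\omega=r'^*d\lambda=r^*d\lambda$. Hence
\begin{equation}\label{invU}
d\omega_\cU=0,\qquad\ldr{Q}(\omega_\cU+r^*H_n)=0.
\end{equation}
The map $J$ is a submersion. It is a $Q$-morphism by the formula of Lemma \ref{pullback}, since $\{s^*x^i,t^*f\}=0$.

The $s$-vertical field $-X_{t^*f}$ lifts to an $r$-vertical field $Y_f$ on $\cU$. These fields span the $r$-vertical ones, and
\begin{equation}\label{Yf}
i_{Y_f}\omega_\cU=\delta J^*f,\qquad Y_f(J^*g)=J^*\{f,g\}.
\end{equation}
They are tangent to the $Q$-submanifold $\G=\{p=0\}$, where $[Q,Y_f]=Y_{Qf}$.

Put $C=C(\M)$, $P=\T\cP$ and $U=\T\cU|_M$, where $M$ lies in the base of $\cU$ as the zero section. The map $\delta f\mapsto Y_f$ gives an exact sequence of complexes
\[
0\to C\to U\to P\to0.
\]
The form $b_U=\overline{\omega_\cU}|_M$ is closed by \eqref{invU}. By \eqref{Yf}, it restricts to $b_\M$ on $C$, and the chain map
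\begin{equation}\label{UC}
U\to C^\vee,\qquad u\mapsto b_U(u,\cdot)|_C
\end{equation}
is $\T J$ up to signs. In particular it is surjective.

\smallskip
\emph{Step 2: the adjoint complex of the model.} By Lemma \ref{exact}, $\cP=T[1]\cV$ with $\cV$ split. So $P=\Cone(\T\cV)$ contains the subcomplex $P^0=\Cone(TM)$. Let $C^0\subseteq U$ be the preimage of $P^0$. It lives in degrees $0,\dots,n$, and $C\to C^0$ is an isometric quasi-isomorphism. So $(C^0,b_U)$ is a Poincar\'e complex with vanishing Witt class. Proposition \ref{strict}(ii) gives a strict complex $(\hat C=C^0\oplus K,\hat b)$ extending it, with $K$ exact.

Lift the chain map $K\to C^\vee$, $u\mapsto\hat b(u,\cdot)|_C$, along \eqref{UC}. Together with the inclusion of $C^0$, the lift defines a chain map $\psi\colon\hat C\to U$. The closed form $\hat b-\psi^*b_U$ vanishes when one argument lies in $C$, and when both lie in $C^0$. So it descends to a closed form $b''$ on
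\[
\hat C/C=P^0\oplus K
\]
that vanishes on $P^0\otimes P^0$. As $K$ is contractible, $b''=\partial h$ for a form $h$ that also vanishes on $P^0\otimes P^0$. Moreover, $\psi$ descends to a chain map $\bar\psi\colon P^0\oplus K\to P$ that is the inclusion on $P^0$, and
\begin{equation}\label{fibre}
\hat C\cong U\times_P(P^0\oplus K).
\end{equation}

\smallskip
\emph{Step 3: the model.} Write $K=\Cone(W)$ with $W=W_0\oplus\dots\oplus W_{n-1}$. Let $\cW$ be the total space of $W$, an $[n-1]$-manifold with base $W_0$. Then $\cZ=T[1]\cW$ is a Lie $n$-algebroid with $\T\cZ|_M=P^0\oplus K$.

By Lemma \ref{jets}(ii), the composition of $\bar\psi$ with $P\to\T\cV$ is the tangent map of a morphism $\cZ\to\cV$ defined near $M$. The corresponding $Q$-morphism $\cZ\to T[1]\cV=\cP$ has tangent map $\bar\psi$ along $M$. Lemma \ref{jets}(i), applied to $\pm h$, gives an exact $2$-form $\gamma$ of degree $n-1$ on $\cZ$ with $\overline{\ldr{Q}\gamma}|_M=b''$. Omitting pull-backs from the notation, put
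\[
\cS=\cU\times_\cP\cZ,\qquad\varpi=\omega_\cU+\ldr{Q}\gamma.
\]
As $r$ is a submersion, $\cS$ is an NQ-manifold. It is a Lie $n$-algebroid, since it equals $\G\times_\M\cZ$ as a graded manifold. Pull $H$ back to $S$ through $\cP$. Then $\varpi$ is closed, and $\ldr{Q}(\varpi+H_n)=0$ by \eqref{invU}.

By \eqref{fibre}, $\T\cS|_M=\hat C$, and there $\overline\varpi=\psi^*b_U+b''=\hat b$ is non-degenerate. Along $M$, the tangent map of $J\colon\cS\to\M$ is, up to signs, the map $\hat C\to C^\vee$, $u\mapsto\hat b(u,\cdot)|_C$. It is surjective because $\hat b$ is non-degenerate. It is a quasi-isomorphism because $C\to\hat C$ and $b_\M^\flat$ are.

These three properties are open, so they hold near $M$. Since $J_0$ is a retraction onto $M$, the base $S$ can be shrunk to a tubular neighbourhood with projection $J_0$. Then $J$ is a submersive weak equivalence, and the twist has class $J_0^*c(\M)$ because it restricts to $H$ on $M$.

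Finally, the $Y_f$ lift to vector fields on $\cS$ that are vertical over $\cZ$. So their contractions with $\ldr{Q}\gamma$ and $H$ vanish. By \eqref{Yf}, $X_{J^*f}=Y_f$ and $\{J^*f,J^*g\}=J^*\{f,g\}$.
\end{proof}

\begin{corollary}
For a Poisson Lie $n$-algebroid $\M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sharp$ is a quasi-isomorphism;
\item $\sharp$ induces an isomorphism in cohomology after tensoring with any DG $\M$-module;
\item every point of $M$ has a neighbourhood over which $\M$ has a symplectic model.
\end{enumerate}
For even $n$, they are also equivalent to the existence of a global twisted symplectic model.
\end{corollary}
\begin{proof}
By Lemma \ref{contract} and Theorem \ref{main}, it remains to see that $c$ and $w$ vanish locally. For $c$ this is the Poincar\'e lemma. The fibre of $C(\M)$ at a point is equivalent to its homology, which is strict. So the formation is null at that point, and hence nearby.
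\end{proof}

\begin{corollary}
A Poisson Lie $n$-algebroid has a symplectic model if and only if it is joined to a symplectic Lie $n$-algebroid by a chain of Poisson weak equivalences, going in either direction.
\end{corollary}
\begin{proof}
By Lemma \ref{pullback}, the conditions of Theorem \ref{main}(iii) pass both ways along a Poisson weak equivalence.
\end{proof}

\subsection{Models of shifted symplectic structures}

Let $\M$ be an NQ-manifold of any degree. Following \cite{PySa,Pridham}, an \emph{$n$-shifted symplectic structure} is a sum $\omega=\omega_2+\dots+\omega_{n+2}$, with $\omega_j$ a $j$-form of degree $n+2-j$, such that $(d+\ldr{Q})\omega=0$ and $\overline{\omega_2}^{\,\flat}$ is a quasi-isomorphism. Two such structures are \emph{equivalent} if they differ by $(d+\ldr{Q})\gamma$, with $\gamma$ a sum of $j$-forms for $j\geq2$. By \eqref{conj}, a twisted symplectic Lie $n$-algebroid carries the structure $\varpi+H_0+\dots+H_n$.

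The form $\omega_{n+2}\in\Omega^{n+2}(M)$ is closed; put $c(\omega)=[\omega_{n+2}]$. The complex $\T\M$ is exact in degrees above $n$, so $\partial A_{n+1}$ is a subbundle of $A_n$. The form $\overline{\omega_2}$ descends to the truncation
\[
A_n/\partial A_{n+1}\to A_{n-1}\to\dots\to TM
\]
and makes it a Poincar\'e complex. Let $w(\omega)$ be its Witt class. Both classes are unchanged by equivalences and are natural under weak equivalences.

\begin{theorem}\label{shifted}
Let $n\geq2$, let $\omega$ be an $n$-shifted symplectic structure on an NQ-manifold $\M$, and let $H\in\Omega^{n+2}(M)$ be closed. The following are equivalent:
\begin{enumerate}[(i)]
\item $w(\omega)=0$ and $c(\omega)=[H]$;
\item there are an $H$-twisted symplectic Lie $n$-algebroid $(\cS,\varpi)$ over $M$ and a weak equivalence $J\colon\cS\to\M$ over the identity, such that $J^*\omega$ is equivalent to $\varpi+H_0+\dots+H_n$.
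\end{enumerate}
\end{theorem}
\begin{proof}
The invariance of the two classes shows that (ii) implies (i). Assume (i). Proposition \ref{strict}(i) gives a strict complex $(C',b')$ with $C'_0=TM$ and a quasi-isomorphism $f\colon\T\M\to C'$, equal to the identity in degree $0$, such that $f^*b'-\overline{\omega_2}$ is exact. By the five lemma, $f$ is a quasi-isomorphism between the parts of degree $\geq1$. Let $g$ be a homotopy inverse on these parts. Then $\partial g=\partial fg=\partial$ on $C'_1$, so $g$ extends by the identity of $TM$ to a homotopy inverse of $f$.

The homotopy transfer theorem \cite[Theorem 2.5]{PySa} states that, given a quasi-isomorphism from a bounded complex of vector bundles to the complex underlying an $L_\infty$-algebroid, the source has an $L_\infty$-algebroid structure for which the map extends to an $L_\infty$-quasi-isomorphism. Applied to $g$, it yields a Lie $n$-algebroid $\cS$ with $\T\cS=C'$ and a $Q$-morphism $J\colon\cS\to\M$ with $\T J=g$. Replace $\omega$ by $J^*\omega$, so that $\overline{\omega_2}$ is cohomologous to $b'$.

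By \eqref{conj}, $e^{-i_Q}\omega$ is $d$-closed. Its component of degree $0$ is $\omega_{n+2}$, so $e^{-i_Q}\omega-H$ is $d$-exact. Hence
\[
\omega=e^{i_Q}H+(d+\ldr{Q})(\gamma_0+\gamma_1+\dots+\gamma_{n+1})
\]
for some $j$-forms $\gamma_j$. Move the terms with $j\geq2$ to the left and compare the parts of form degree at least $2$. This shows that $\omega$ is equivalent to $d\gamma_1+H_0+\dots+H_n$.

As $\overline{H_n}=0$, the form $\overline{d\gamma_1}$ is cohomologous to $b'$. Since $n-1>0$, Lemma \ref{jets}(i) gives an exact $2$-form $\gamma'$ of degree $n-1$ with $\overline{\ldr{Q}\gamma'}=b'-\overline{d\gamma_1}$. Then $\varpi=d\gamma_1+\ldr{Q}\gamma'$ is closed and non-degenerate, and $\omega$ is equivalent to $\varpi+H_0+\dots+H_n$. In particular, $\ldr{Q}(\varpi+H_n)=0$.
\end{proof}

\begin{corollary}
For even $n\geq2$, every $n$-shifted symplectic NQ-manifold is weakly equivalent to a twisted symplectic Lie $n$-algebroid over the same base. The twist can be removed if and only if $c(\omega)=0$.
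\end{corollary}

\section{Examples}\label{examples}

This section shows that both obstructions occur independently, and that a model in Theorem \ref{main} may need a larger base.

\subsection{The \v{S}evera class and the base of a model}

\begin{example}[$c\neq0$ and $w=0$, for every $n$]
Let $\nu$ be a volume form on $N=S^{n+1}$, and let $u,v$ be canonical coordinates of degrees $0,n$ on $T^*[n]S^1$. Put
\[
\M=T[1]N\times T^*[n]S^1,\qquad Q=d_N+\nu\,\partial_v,
\]
with the zero bracket on the first factor and the canonical one on the second. This is a Poisson Lie $n$-algebroid. Its coadjoint complex is the orthogonal sum of an exact complex and a strict one, so $\sharp$ is a quasi-isomorphism and $w(\M)=0$. On the double, $\Pi=\pm p_up_v$, $Qu=\pm p_v$ and $Qv=\nu\pm p_u$. Hence $c(\M)=\pm[du\wedge\nu]\neq0$. So $\M$ has a twisted symplectic model, but no untwisted one.
\end{example}

\begin{example}[The base must be enlarged]
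Let $n=2$, and let $\M$ have a point as base and two coordinates $\xi$ and $Q\xi$, of degrees $1$ and $2$. Put $\{\xi,\xi\}=1$ and let $Q\xi$ be central. The adjoint complex is exact and $c(\M)=0$, so $\M$ has a symplectic model. A symplectic Lie $2$-algebroid over a point has coordinates only in degree $1$, so if it is exact, it is a point. A point has no Poisson map to $\M$, so there is no model over the original base.
\end{example}

\subsection{The Witt class}

\begin{example}[$w\neq0$ and $c=0$, for every odd $n$]\label{wex}
Let $n=2k+1$ and $\varepsilon=(-1)^{k+1}$. Choose a flat vector bundle $E\to N$ with a parallel non-degenerate $\varepsilon$-symmetric form $g$, as follows. If $\varepsilon=1$, then $N$ is a point and $E=\R$. If $\varepsilon=-1$, then $N$ is a closed oriented surface of genus $2$ and $E$ is a flat $SL_2(\R)$-bundle with non-zero Euler class \cite{Milnor}.

Take disjoint closed arcs $I_1,I_2\subset S^1$ and functions $\chi,a$ on $S^1$ with the following properties. The function $\chi$ vanishes exactly on $I_1\cup I_2$. The function $a$ equals $1$ on one complementary arc and $-1$ on the other, and is monotone on $I_1$ and $I_2$. As $\chi a'=0$, the graded manifold
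\[
\cW=\big(T^*[2k]N\times_NE[k]\big)\times T^*[2k]S^1
\]
has the Poisson structure $\pi=\pi_N+a\,g^{-1}+\chi\,\pi_{S^1}$ of degree $-2k$. Here $\pi_N$ and $\pi_{S^1}$ are the canonical structures, and flat trivialisations of $E$ are used.

Over $S^1\setminus I_2$, take the symplectic Lie $n$-algebroid $T^*[n]\cW$ with Hamiltonian $\pi$. Over $S^1\setminus I_1$, take the Poisson Lie $n$-algebroid $T[1]\cW$ with the de Rham differential and the Koszul bracket of $\pi$. On the overlap $\pi$ is non-degenerate, so $\pi^\sharp$ identifies the two. They glue to a Poisson Lie $n$-algebroid $\M$. The map $\sharp$ is an isomorphism on the first piece and a map of exact complexes on the second, so it is a quasi-isomorphism.

The base $M$ is $N\times S^1$ for $n\geq3$, and a vector bundle over $N\times S^1$ for $n=1$. Along $N\times S^1$, the coadjoint complex is an orthogonal sum of two parts. The part coming from $T^*[2k](N\times S^1)$ is a sum of two isotropic subcomplexes, belonging to the base and the fibre directions. It does not contribute to $w$, by Lemma \ref{winv}.

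The part coming from $E$ lives in degrees $k+1$ and $k$. Up to signs and the identification $g$, the pair $(\partial,b^\flat)$ is $(a,1)$ on the first piece and $(1,a)$ on the second. So $F$ is $E$ tensored with a M\"obius line bundle, and $L$ is the graph of $m\,g$, where $m\colon S^1\to\R\cup\{\infty\}$ is given, up to a global sign, by $1/a$ on the first piece and by $a$ on the second. The map $m$ has degree $\pm1$.

If $\varepsilon=1$, then $\mu(F,L)$ generates $KO^1(S^1)=\mathbb Z$. If $\varepsilon=-1$, then $L$ corresponds to the rotation of the plane bundle $F$ by an angle that winds once along $S^1$. The Chern character of its complexification has degree $3$ component $\pm2e(E)\times[S^1]\neq0$. So $\mu(F,L)$ has infinite order and does not lie in the $2$-torsion group $\eta KO^0(N\times S^1)$. In both cases $w(\M)\neq0$ by Proposition \ref{KO}, and $\M$ has no twisted symplectic model.

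For $n\geq3$, $c(\M)=0$ because $\dim M\leq3$. For $n=1$, rescale the cotangent fibres of $\cW$ by $4$ and $E$ by $2$. This lifts to a $Q$-automorphism of $\M$ that multiplies the bracket by a constant $\tau\neq1$ and covers a map homotopic to the identity. Rescaling the $p_i$ shows that multiplying the bracket by $\tau$ divides $c$ by $\tau$. Hence $c(\M)=0$ again.
\end{example}

\begin{remark}
Step 1 of the proof of Theorem \ref{main} does not use the Witt class. Applied to Example \ref{wex} with $H=0$, it gives an $n$-shifted symplectic structure $\omega_\cU$ near $M$ with $w(\omega_\cU)\neq0$. So the Witt obstruction in Theorem \ref{shifted} occurs for every odd $n\geq3$. Every class $[H]$ occurs as well, on $T^*[n]M$ with $Q=0$ and the structure $\omega_{\mathrm{can}}+H$.
\end{remark}

\end{document}
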